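\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Hp}{\mathcal{H}}
\begin{document}

\title{Zero energy photons in Kerr metric and in rotating coordinates:
exact correspondence and its uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Photons with zero energy in the Kerr ergosphere follow the same paths as straight light rays in Minkowski space-time, described in uniformly rotating coordinates with a constant acceleration along the axis. We prove the converse. We find all smooth stationary vacuum fields for which this correspondence holds near a single point of the static limit. No axial symmetry, horizon or condition on the Weyl tensor is assumed. The fields form at most three families, one of which is Kerr--NUT. An analytic, asymptotically flat field of positive mass with this property is the Kerr field, and it is extremal exactly when the coordinates rotate without acceleration.
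\end{abstract}

\section{Introduction}

Since Penrose proposed to extract energy from a rotating black hole~\cite{Penrose}, the ergosphere has been the standard example of a region where particles can have negative or zero energy. Grib and Pavlov~\cite{GP17,GP19} compared it with the region outside the static limit of rotating coordinates in Minkowski space-time. They found similar inequalities for the energy and the angular momentum in the two cases. Geodesics with nonpositive energy begin and end at infinity in rotating coordinates, and on the horizon in the Kerr metric~\cite{GPV}. They also noticed an exact coincidence: after an inversion of the radius, the zero energy photons in the equatorial plane of the extremal black hole have the same trajectories as in rotating coordinates.

In this paper we ask which gravitational fields admit an exact correspondence of this kind.

That the Kerr field admits one, for every spin and outside the equatorial plane, follows from work on other questions. Cl\'ement~\cite{Clement} related the Kerr metric to the conformally flat Bertotti--Robinson metric in a rotating frame. Hui, Joyce, Penco, Santoni and Solomon~\cite{Hui} found a conformally flat near-zone metric which is exact for scalar fields of zero frequency. Goodenbour and Mason~\cite{GM} obtained an Einstein--Weyl structure on the space of orbits of the Kerr--NUT metric as a reduction of conformally flat space-time. In Section~\ref{sKerr} we put this fact in the form of an explicit map of trajectories.

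Our result is the converse, proved in Sections~\ref{sEq}--\ref{sUn}. The correspondence determines the metric of the three-dimensional space of orbits only up to an arbitrary factor. We show that the vacuum equations at the static limit leave at most three possibilities for this factor, up to symmetries, and that asymptotic flatness selects the Kerr metric.

The closest earlier results concern other conformal structures. Luk\'acs, Perj\'es, Sebesty\'en and Sparling~\cite{LPSS} and Perj\'es~\cite{Perjes} classified the stationary vacuum fields with a conformally flat space of orbits. This corresponds to coordinates without rotation and excludes the rotating Kerr metric. Friedrich~\cite{Friedrich} determined when static asymptotically flat vacuum data are conformal to each other. He found exceptional families, so uniqueness of the factor is not automatic. The characterizations of the Kerr metric by Simon~\cite{Simon} and Mars~\cite{Mars} start from an algebraic condition on the curvature. Here the local assumption concerns only the paths of zero energy photons.

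We use the signature $(+,-,-,-)$ and geometric units.

\section{Photons with zero energy in rotating coordinates}
\label{sRot}

Let the metric be independent of $t$. Put $\xi=\partial_t$ and $f=g_{tt}$. The other three coordinates $x^\alpha$ label the orbits of $\xi$. The projection of a world line to this space of orbits will be called its path. The quadratic form
\begin{equation}\label{G}
G=-g^{\alpha\beta}p_\alpha p_\beta ,\qquad \det G=f/|\det g| ,
\end{equation}
has signature $(+,+,-)$ in the ergosphere $f<0$. Put the energy $E=p_t$ equal to zero in Hamilton's equations. Then the paths of zero energy photons are seen to be the null geodesics of $G^{-1}$. Null geodesics are conformally invariant, and their tangents determine the null cone. So a diffeomorphism between two ergospheres preserves these paths if and only if the two forms $G$ are proportional.

Consider Minkowski space-time in coordinates which rotate with angular velocity $\Omega>0$ and have acceleration $\kappa\ge0$ along the axis:
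\begin{equation}\label{flat}
ds^2=(1+\kappa Z)^2dt^2-dZ^2-dR^2-R^2(d\varphi-\Omega\,dt)^2,\qquad 1+\kappa Z>0 .
\end{equation}
For $\kappa=0$ these are the coordinates of~\cite{GP17}. The form (\ref{G}) is
\begin{equation}\label{G0}
G_0=p_R^2+p_Z^2+\Bigl(\frac1{R^2}-\frac{\Omega^2}{(1+\kappa Z)^2}\Bigr)p_\varphi^2 ,
\end{equation}
and the static limit is the surface $\Omega R=1+\kappa Z$. Light rays are straight lines in inertial coordinates. For $\kappa>0$ those with zero energy are, up to a shift of $t$,
\begin{equation}\label{lines}
(1+\kappa Z)e^{\pm\kappa t}=\Omega R_0\pm\kappa\tau,\qquad
Re^{i(\varphi-\Omega t-\varphi_0)}=R_0-i(\tau-\tau_0),
\end{equation}
where $R_0>0$, $\varphi_0$, $\tau_0$ are constants and $|\tau|<\Omega R_0/\kappa$.

We shall need the expansion of $G_0$ at the static limit. Define $z$ and $p$ by
\begin{equation}\label{zp}
1+\kappa(Z+iR)=e^{\kappa(z+ip)} .
\end{equation}
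Formulas for $\kappa=0$ are understood as limits, so that then $z=Z$ and $p=R$. The static limit is at $p=p_0$, where $\tan\kappa p_0=\kappa/\Omega$. With $x=p_0-p$ one has
\begin{equation}\label{lam}
G_0=e^{-2\kappa z}\bigl(p_x^2+p_z^2+\lambda\,p_\varphi^2\bigr),\qquad
\lambda=\frac{\kappa^2}{\sin^2\kappa p}-\frac{\Omega^2}{\cos^2\kappa p}.
\end{equation}
The ergosphere is $x<0$. By rescaling lengths in (\ref{flat}) we can arrange that $\kappa^2+\Omega^2=\Omega$, and we use this normalization in all expansions. Put $b=\Omega-\frac12$. Then
\[
|b|\le\tfrac12,\qquad \kappa^2=\tfrac14-b^2,\qquad
\sin2\kappa p_0=2\kappa,\qquad \cos2\kappa p_0=2b .
\]
The function $\lambda$ is proportional to $\sin\kappa x\,\sin\kappa(2p_0-x)/\sin^2 2\kappa(p_0-x)$. Hence $\ell=\ln|\lambda|$ satisfies
\[
\ell'=\kappa\cot\kappa x-\kappa\cot\kappa(2p_0-x)+4\kappa\cot2\kappa(p_0-x).
\]
Expanding this, one obtains $\ell=\ln|\lambda_1x|+\sum_{j\ge1}l_jx^j$ with $\lambda_1>0$ and
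\begin{equation}\label{lj}
l_1=3b,\qquad l_2=\frac{5+b^2}{6},\qquad l_3=\frac{5b}{4},\qquad
60\,l_4+12\,l_2^2=18+81b^2 .
\end{equation}

\section{The Kerr metric and its map to rotating coordinates}
\label{sKerr}

For the Kerr metric with $0<a\le M$ one has, in Boyer--Lindquist coordinates,
\[
G=\frac1{\rho^2}\Bigl[\Delta p_r^2+p_\theta^2+
\Bigl(\frac1{\sin^2\theta}-\frac{a^2}{\Delta}\Bigr)p_\varphi^2\Bigr],
\]
where $\rho^2=r^2+a^2\cos^2\theta$, $\Delta=(r-M)^2-k^2$ and $k=\sqrt{M^2-a^2}$. The horizon is at $r_H=M+k$. Take its angular velocity $\Omega=a/(2Mr_H)$ and its surface gravity $\kappa=k/(2Mr_H)$ as the parameters in (\ref{flat}), and put
\begin{equation}\label{map}
R=\frac{2Mr_H\sin\theta}{D},\qquad 1+\kappa Z=\frac{\sqrt\Delta}{D},\qquad
D=r-M-k\cos\theta ,
\end{equation}
with $\varphi$ unchanged. For $a=M$ the second formula becomes $Z=2M^2\cos\theta/(r-M)$.

If $k>0$ and $r-M=k\cosh\eta$, then (\ref{map}) reads $1+\kappa(Z+iR)=\coth\frac12(\eta-i\theta)$. If $k=0$, it is an inversion. In both cases
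\[
dR^2+dZ^2=\Bigl(\frac{2Mr_H}{D}\Bigr)^2\Bigl(\frac{dr^2}{\Delta}+d\theta^2\Bigr),
\qquad\text{so that}\qquad
G_0=\Bigl(\frac{\rho D}{2Mr_H}\Bigr)^2G .
\]
So \emph{the map (\ref{map}) sends the paths of all zero energy photons in the Kerr ergosphere onto the paths of zero energy light rays in the flat metric (\ref{flat})}. For $a=M$ and $\theta=\pi/2$ it is the substitution $1/(\Omega R)=r/M-1$ of~\cite{GP17}. For $a<M$ the event horizon goes to the acceleration horizon $1+\kappa Z=0$, on which the segments (\ref{lines}) begin and end.

\section{The vacuum equations near the static limit}
\label{sEq}

Now take an arbitrary $C^\infty$ vacuum space-time with a Killing field $\xi$, which does not vanish near the point considered. Assume the following.

\begin{quote}
(S) Some neighbourhood in the space of orbits is mapped by a smooth diffeomorphism onto a neighbourhood of a point of the static limit of (\ref{flat}). The map sends the ergosphere onto the ergosphere, and the paths of zero energy photons in it onto such paths.
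\end{quote}

Use $x,z,\varphi$ as coordinates and work in a small half-ball $x\le0$. By Section~\ref{sRot}, $G=\sigma G_0$ with $\sigma>0$ for $x<0$. The factor $\sigma=G^{xx}/G_0^{xx}$ is smooth up to $x=0$. It does not vanish there, because $G$ has rank at least two. By (\ref{G}), $f/\lambda$ is smooth and positive. Therefore
\begin{equation}\label{h}
h\equiv fG^{-1}=W^2\bigl[\lambda(x)(dx^2+dz^2)+d\varphi^2\bigr],\qquad W=e^{u},
\end{equation}
where the unknown function $u(x,z,\varphi)$ is smooth up to $x=0$.

Let $\chi$ be the twist potential of $\xi$. It is smooth, and $\Er=f+i\chi$ is the Ernst potential. Wherever $f\ne0$, the vacuum equations are equivalent to~\cite{Geroch}
\begin{equation}\label{Ein}
{\rm Ric}(h)=Q\equiv\frac{df^2+d\chi^2}{2f^2},\qquad
f\,\Box_h\Er=h^{-1}(d\Er,d\Er).
\end{equation}
The pair $(h,\Er)$ determines the space-time locally. The Ehlers transformations keep $h$ and act on $\Er$ by the M\"obius maps that preserve each of the half-planes $f>0$ and $f<0$.

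Below $\nabla$ is the Euclidean gradient in $(x,z)$. The indices $i,j=1,2$ refer to these two coordinates, while subscripts $x,z,\varphi$ on functions denote derivatives. Put
\[
\partial=\partial_x-i\partial_z,\quad U=\partial u,\quad v=u_\varphi,\quad
q_{ij}=Q_{ij},\quad \omega_i=Q_{i\varphi},\quad \omega=\omega_1-i\omega_2 ,
\]
and $\Hp q=q_{11}-q_{22}-2iq_{12}$, with the same notation for other symmetric tensors. The conformal transformation law of the Ricci tensor gives
\begin{equation}\label{Ric}
\begin{aligned}
q_{11}+q_{22}&=-\ell''-\nabla^2u+|U|^2+2\lambda F, &\qquad
\Hp q&=U^2-\partial U+\ell'U,\\
Q_{\varphi\varphi}&=v^2-v_\varphi+F, & \omega&=vU-U_\varphi ,
\end{aligned}
\end{equation}
where $\lambda F=-\nabla^2u-|U|^2-\lambda(v_\varphi+v^2)$. Hence $x^2q$ is smooth and
\begin{equation}\label{qas}
2x^2q_{ij}=\delta_{ij}+xS_{ij}+O(x^2),\qquad S_{11}+S_{22}=0,\quad \Hp S=2U .
\end{equation}

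In particular $q$ is nondegenerate for small $x<0$. So $f,\chi$ are local coordinates on each surface $\varphi={\rm const}$, and by (\ref{Ein}) the metric $2q$ on it has curvature $-1$. There is a unique vector field $X$ tangent to these surfaces with $X\Er=\Er_\varphi$. From the form of $Q$ one gets
\begin{equation}\label{Lie}
X^i=q^{ij}\omega_j,\qquad Q_{\varphi\varphi}=q^{ij}\omega_i\omega_j,\qquad
\partial_\varphi q={\cal L}_Xq .
\end{equation}
Thus $Q_{\varphi\varphi}$ is smooth, and the two expressions for $F$ give
\begin{equation}\label{harm}
\nabla^2u+|U|^2=-\lambda\,(2v_\varphi+Q_{\varphi\varphi}).
\end{equation}

\section{Axial symmetry of the field}
\label{sAx}

Here we show that $v=0$.

\subsection{The equations on the static limit}

By (\ref{qas}), $X^1-iX^2=2x^2(\omega-xU\bar\omega)+O(x^4)$. Up to $O(x)$, the term $X^k\partial_kq$ contributes $-2U\omega_1$ to $\Hp({\cal L}_Xq)$. The terms with derivatives of $X$ contribute $4\omega/x+2\partial\omega-6U\bar\omega$ through $\delta_{ij}$ and $4U\bar\omega$ through $S_{ij}$. So the last equation in (\ref{Lie}) implies
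\begin{equation}\label{key}
2UU_\varphi-\partial U_\varphi+\ell'U_\varphi
=\frac{4\omega}{x}+2\partial\omega-2U\bar\omega-2U\omega_1+O(x).
\end{equation}
The remainder is linear in $\omega_1,\omega_2$ with smooth coefficients. Indeed, $({\cal L}_Xq)_{ij}=\partial_i\omega_j+\partial_j\omega_i-2\Gamma^k_{ij}\omega_k$, where $\Gamma$ is the connection of $q$ and $x\Gamma$ is smooth.

The terms of order $x^{-1}$ in (\ref{key}) give $U_\varphi=4\omega$. Since $U_\varphi=\partial v$, one has on $x=0$
\begin{equation}\label{b1}
U_\varphi=\tfrac45vU,\qquad \omega=\tfrac15vU,\qquad v_z=\tfrac45vu_z .
\end{equation}
These relations can be differentiated in $z$ and $\varphi$. The terms of order $x^0$ then give
\begin{equation}\label{b2}
3\,\partial\omega=(4U+2l_1)\omega+U\bar\omega+U\omega_1\qquad(x=0).
\end{equation}
By (\ref{harm}), $\partial U=-|U|^2-2iU_z$ on $x=0$. Together with (\ref{b1}) this yields
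\[
\partial\omega=UU_\varphi+v\,\partial U-\partial U_\varphi
=v\Bigl(\tfrac45U^2+\tfrac35|U|^2-\tfrac25iU_z+\tfrac{32}{25}iu_zU\Bigr).
\]
Suppose that $vU\ne0$ at some point of $x=0$. Near that point (\ref{b2}) becomes
\[
i\,\frac{U_z}{U}=\frac52u_x+\frac{16}{5}iu_z-\frac{l_1}{3}.
\]
Differentiate this in $\varphi$. By (\ref{b1}) the left side gives $i(U_\varphi/U)_z=\frac{16}{25}ivu_z$, and the right side gives $2vu_x+\frac{64}{25}ivu_z$. It follows that $u_x=u_z=0$, a contradiction. So
\begin{equation}\label{vU}
vU=0\quad\text{on } x=0 .
\end{equation}

\subsection{The case of a vanishing gradient}
\label{sDeg}

Suppose that $U=0$ on an open part of $x=0$, so that $u=u_0(\varphi)$ there. Put $y_1=\lambda_1u_0'^2$ and $y_2=\lambda_1u_0''$. Equation (\ref{harm}) gives $u-u_0=O(x^3)$. Hence $\omega=O(x^2)$ and $Q_{\varphi\varphi}=O(x^6)$, and then
\[
u=u_0-y_2\Bigl(\frac{x^3}{3}+\frac{bx^4}{2}\Bigr)+O(x^5),\qquad
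\lambda F=(y_2-y_1)(x+3bx^2)+O(x^3).
\]
Substitute this in (\ref{Ric}). Up to $O(x^5)$,
\[
2x^2q=\Bigl(1+\sum_{j=2}^4d_jx^j\Bigr)dx^2+\Bigl(1+\sum_{j=2}^4e_jx^j\Bigr)dz^2 ,
\]
where $d_2=e_2=-2l_2$ and
\begin{align*}
d_3&=-6l_3+5y_2-2y_1, & d_4&=-12l_4+b(13y_2-6y_1),\\
e_3&=-6l_3+3y_2-2y_1, & e_4&=-12l_4+b(11y_2-6y_1).
\end{align*}
The omitted terms change the curvature of $2q$ by $O(x^5)$. A metric $N_1(x)^2dx^2+N_2(x)^2dz^2$ has curvature $-1$ when $(N_2'/N_1)'=N_1N_2$. For the coefficients this means $d_3+3e_3=0$ and $d_4+4e_4=3e_2^2$. By (\ref{lj}),
\[
7y_2-4y_1=15b,\qquad b\,(57y_2-30y_1)=18+81b^2 .
\]
The second equation shows that $b\ne0$, and then the system shows that $y_1$ and $y_2$ are constants. But if $u_0'^2$ is constant, then $y_2=0$. This gives $b^2=4/7$, contrary to $|b|\le\frac12$.

So $U\ne0$ on a dense subset of $x=0$. By (\ref{vU}) and continuity, $v=0$ on $x=0$.

\subsection{Continuation into the ergosphere}

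On each surface $\varphi={\rm const}$, equation (\ref{key}) can be written as
\begin{equation}\label{lin}
\partial\partial v+\frac{5\,\partial v-4Uv}{x}=L(v,\nabla v),
\end{equation}
where $L$ is linear with smooth coefficients. If $v_j(z)x^j$, $j\ge1$, were the first nonzero term of the Taylor series of $v$, the order $x^{j-2}$ would give $j(j+4)v_j=0$. So $v$ vanishes to infinite order at $x=0$.

Equation (\ref{lin}) expresses the trace-free part of the Hessian of $v$ through $v$ and $\nabla v$. Applying $\bar\partial$ to it, one also expresses $\partial\nabla^2v$ through lower derivatives. It follows that $V=(v,\,x\nabla v,\,x^2\nabla^2v)$ satisfies $|x\,\partial_xV|\le C|V|$ for some constant $C$. Hence $|V(x)|\le|x/\varepsilon|^C|V(\varepsilon)|$ for $x<\varepsilon<0$. Letting $\varepsilon\to0$ gives $V=0$.

Thus $v=0$, $\omega=0$ and $X=0$. So \emph{$W$ and $\Er$ do not depend on $\varphi$ in the ergosphere}. By (\ref{harm}), $\nabla^2W=0$.

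\section{The conformal factor}
\label{sFac}

\subsection{The equation for the factor}

In axial symmetry the Ernst potential can be eliminated from the field equations, as was shown by Cosgrove~\cite{Cosgrove}. We derive the resulting equation in the form that we need. Near a point of $x=0$ where $U\ne0$ put
\[
n=|U|^2,\qquad \psi=\ell-\ln n,\qquad
P=\frac{\partial\Er}{2f},\qquad K=\frac{\partial\bar\Er}{2f},\qquad A=|P|^2,\qquad B=|K|^2 .
\]
Since $W$ is harmonic,
\begin{equation}\label{Liou}
\nabla^2u=-n,\qquad \nabla^2\ln n=2n .
\end{equation}
Equations (\ref{Ein}) and (\ref{Ric}) give $2PK=\Hp q=U\partial\psi$ and
\begin{equation}\label{AB}
A+B=-\ell''+2n,\qquad 4AB=n|\nabla\psi|^2 .
\end{equation}
The functions $x^2A$ and $x^2B$ are smooth. Changing the sign of $\chi$ if necessary, we therefore have $\alpha\equiv x^2A=1+O(x^2)$, and $B$ is smooth.

The second equation in (\ref{Ein}) reads $\bar\partial P=P(\bar K-\bar P)-\frac12(U\bar K+\bar UP)$, that is,
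\[
\bar\partial\ln P=\bar K-\bar P-\frac{\bar U}{2}-\frac{n\,\bar\partial\psi}{4A}.
\]
Apply $\partial$ and take twice the real part. One has $\partial\bar U=-n$. From $\bar K-\bar P=i\bar\partial\chi/f$ and $\partial f/f=P+K$ one gets ${\rm Re}\,\partial(\bar K-\bar P)=A-B$. The result is
\begin{equation}\label{main}
\nabla^2\ln A+\nabla\cdot\frac{n\nabla\psi}{2A}-n-2A+2B=0 .
\end{equation}
By (\ref{AB}) this is an equation for $n$ alone. One solution comes from the flat metric (\ref{flat}) itself, which has $W=R(1+\kappa Z)$ and
\begin{equation}\label{nbar}
n=\bar n\equiv\frac{4\kappa^2}{\sin^22\kappa p}=1+4bx+\dots
\end{equation}
Let us show that there is no other.

\subsection{Expansion at the static limit}

Denote by $n_j$, $\alpha_j$, $B_j$, $T_j$ the coefficients of $x^j$ in $n$, $\alpha$, $B$ and $T=xn\psi_x/\alpha$. Put $\mu(z)=n_0>0$. All coefficients are determined by $\mu$ and $n_1$, through (\ref{Liou}) and the following form of (\ref{AB}):
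\[
\alpha_{j+2}=-(j+1)(j+2)\,l_{j+2}+2n_j-B_j,\qquad
4B=x\psi_xT+\frac{x^2n_z^2}{n\alpha}.
\]
In this notation (\ref{main}) is
\begin{equation}\label{main2}
\nabla^2\ln\alpha-\frac{2(\alpha-1)}{x^2}+\frac{(xT)_x}{2}
-\frac{x^2}{2}\Bigl(\frac{n_z}{\alpha}\Bigr)_z-n+2B=0 .
\end{equation}
The first coefficients are $T_0=\mu$, $T_1=3b\mu$, $4B_0=\mu$ and $4B_1=6b\mu-n_1$. The order $x^0$ of (\ref{main2}) is an identity. The order $x^1$ is $4\alpha_3+T_1-n_1+2B_1=\frac{15}{2}(n_1-4b)$. Therefore
\begin{equation}\label{n1}
n_1=4b .
\end{equation}
With $\Pi=(\mu_z^2+16b^2)/\mu$, the next coefficients are
\begin{gather*}
\alpha_2=\tfrac74\mu-\tfrac13(5+b^2),\qquad \alpha_3=\tfrac32b(1-\mu),\qquad
n_2=\mu^2+\tfrac12(\Pi-\mu_{zz}),\\
T_2=\tfrac23(5+b^2)\mu-\tfrac74\mu^2+12b^2-n_2,\\
4B_2=(5+10b^2)\mu-\tfrac74\mu^2-3n_2+\Pi .
\end{gather*}
The order $x^2$ of (\ref{main2}) is
\[
10\alpha_4-6\alpha_2^2+(\alpha_2)_{zz}+\tfrac12(3T_2-\mu_{zz})-n_2+2B_2=0 .
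\]
Using (\ref{lj}), one brings it to the form
\begin{equation}\label{ode}
14\mu_{zz}=\frac{13\mu_z^2}{\mu}+8(\mu-1)\Bigl(\mu+6-2b^2-\frac{26b^2}{\mu}\Bigr).
\end{equation}

\subsection{Nonconstant boundary values}

On an interval where $\mu_z\ne0$, equation (\ref{ode}) is linear in $\mu_z^2$ as a function of $\mu$. Its solution is
\begin{equation}\label{first}
\mu_z^2=\mu^3+(40-16b^2)\mu^2+C\mu^{13/7}+8(1+4b^2)\mu-16b^2 ,
\end{equation}
with a constant $C$. We show that this is incompatible with the order $x^4$ of (\ref{main2}).

The coefficient of $x^4$ is a polynomial in $\mu^{\pm1}$, the derivatives of $\mu$, and the constants $n_1$ and $l_j$. Each monomial has an even total number of derivatives. By scale invariance it has weight six, if $\mu$, $\partial_z$, $n_1$, $l_j$ are given the weights $2$, $1$, $3$, $j$. Eliminate the derivatives by (\ref{first}). The coefficient becomes a finite sum of real powers of $\mu$, with exponents at most $3$. Only monomials without $n_1$ and $l_j$ contribute to $\mu^3$, and only through the leading term of (\ref{first}).

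Hence the coefficient of $\mu^3$ can be computed with $\ell=\ln|x|$, $n_1=0$ and $\mu=4/z^2$, for which $\mu_z^2=\mu^3$. The solution of (\ref{Liou}) with these data is $n=4(z^2+x^2)/(z^2-x^2)^2$. In powers of $y=x^2/z^2$,
\[
x^2n=4y+12y^2+20y^3+\dots,\quad x\psi_x=1-6y-2y^2+\dots,\quad z\psi_z=2+6y+\dots
\]
Equations (\ref{AB}) become $\alpha+x^2B=1+2x^2n$ and $\alpha x^2B=y-5y^2+37y^3+\dots$ Through the order $y^3$ they give
\begin{align*}
\alpha&=1+7y+36y^2-45y^3, & x^2B&=y-12y^2+85y^3,\\
\ln\alpha&=7y+\tfrac{23}{2}y^2-\tfrac{548}{3}y^3, & \frac{n}{2A}&=2y-8y^2-6y^3,\\
x^2\nabla^2\ln\alpha&=14y+180y^2-5250y^3, &
x^2\nabla\cdot\frac{n\nabla\psi}{2A}&=2y-72y^2+210y^3 .
\end{align*}
Substitute these in (\ref{main2}) multiplied by $x^2$. The terms with $y$ and $y^2$ cancel. The coefficient of $y^3$ is
\[
-5250+90+210-20+170=-4800 .
\]
Since $\mu^3=64/z^6$, the order $x^4$ of (\ref{main2}) is, in the general case, $-75\mu^3$ plus lower powers of $\mu$. Distinct powers are linearly independent on an interval, so this cannot vanish. Thus $\mu$ is locally constant.

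\subsection{Constant boundary values}

Suppose that $\mu\ne1$ is a positive constant. Equation (\ref{ode}) gives
\begin{equation}\label{c1}
\mu(\mu+6)=2b^2(\mu+13),
\end{equation}
and in particular $b\ne0$. For constant $\mu$ the recursion gives
\begin{align*}
x\psi_x&=1+\Bigl(3b-\frac{4b}{\mu}\Bigr)x+\Bigl(\frac{5+b^2}{3}-2\mu\Bigr)x^2-\frac b4x^3+\dots,\\
\frac{n_3}{b}&=\frac{16\mu}{3}+\frac{32b^2}{3\mu^2},\\
\frac{T_3}{b}&=-\frac{3\mu^2}{4}+\Bigl(b^2-\frac{41}{12}\Bigr)\mu+\frac{20+4b^2}{3}
+\frac{24b^2}{\mu}-\frac{64b^2}{3\mu^2},\\
\frac{4B_3}{b}&=-15\mu^2+\Bigl(\frac{67}{3}+4b^2\Bigr)\mu+\frac{104b^2-20}{3}
-\frac{48b^2}{\mu}+\frac{32b^2}{3\mu^2}.
\end{align*}
The order $x^3$ of (\ref{main2}) is $18\alpha_5-20\alpha_2\alpha_3+2T_3-n_3+2B_3=0$. It takes the form
\[
3b\Bigl[37\mu^2-(4+8b^2)\mu+\frac{80b^2}{\mu}+\frac{96b^2}{\mu^2}\Bigr]=C_1(b),
\]
where $C_1$ does not depend on $\mu$. By (\ref{nbar}) this equation holds for $\mu=1$. Subtracting that case and dividing by $\mu-1$, one obtains
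\begin{equation}\label{c2}
\mu^2(37\mu+33)=8b^2(\mu^2+22\mu+12).
\end{equation}
Elimination of $b^2$ from (\ref{c1}) and (\ref{c2}) gives
\[
(\mu-1)(11\mu^2+145\mu+96)=0 ,
\]
which has no positive root other than $1$.

So $\mu=1$. By (\ref{n1}), $\ln n$ and $\ln\bar n$ have the same Cauchy data on a segment of $x=0$. By (\ref{Liou}) their difference $\delta$ satisfies $|\nabla^2\delta|\le C|\delta|$. Carleman's uniqueness theorem~\cite{Carleman} states that such a function with zero Cauchy data on a segment vanishes near that segment. Finally, $n=|\nabla W|^2/W^2$ is analytic for $x<0$. Therefore \emph{$n=\bar n$ in the whole half-ball}.

\section{Uniqueness of the Kerr metric}
\label{sUn}

Write $W={\rm Im}\,\Phi$ with $\Phi$ holomorphic in $z+ip$. Put $\Phi_0=e^{2\kappa(z+ip)}$ for $\kappa>0$ and $\Phi_0=z+ip$ for $\kappa=0$. The equality $n=\bar n$ says that $\Phi$ and $\Phi_0$ pull back the hyperbolic metric of the upper half-plane to the same metric. So they differ by a real M\"obius map, and
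\[
W={\rm Im}\,\Phi_0/|c_1\Phi_0+c_2|^2
\]
with real $c_1,c_2$. Translations and the reflection of $z$ preserve the bracket in (\ref{h}). Up to these and a constant factor, for $\kappa>0$ the function $W$ is one of
\begin{equation}\label{W3}
W_\pm=\frac{\sin2\kappa p}{\cosh2\kappa z\mp\cos2\kappa p},\qquad
W_0=e^{2\kappa z}\sin2\kappa p .
\end{equation}
For $\kappa=0$ it is $W_+=p/(p^2+z^2)$ or $W_0=p$.

Each of these belongs to a solution of (\ref{Ein}). The factor $W_0$ belongs to the flat metric (\ref{flat}), for which
\begin{equation}\label{E0}
\Er=(1+\kappa Z)^2-\Omega^2R^2+i\Omega(2Z+\kappa Z^2+\kappa R^2),\quad
h^{-1}(d\Er,d\Er)=4(\kappa+i\Omega)^2 .
\end{equation}
For the Kerr metric with $a/k=\Omega/\kappa$ one has $W=\sqrt\Delta\sin\theta$. By (\ref{zp}) and (\ref{map}) this is a multiple of $W_+$. Its potential satisfies
\begin{equation}\label{Ep}
\Er=\frac{w-1}{w+1},\qquad w=\frac{r-M-ia\cos\theta}{M},\qquad
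h^{-1}(d\Er,d\Er)=\frac{(1-\Er)^4}{4M^2}.
\end{equation}
For $\kappa>0$, $Mw=(k\cosh\kappa z-ia\sinh\kappa z)(\sinh^2\kappa z+\sin^2\kappa p)^{-1/2}$. Continue $w$, $\bar w$ and $h$ analytically under $z\to z+i\pi/(2\kappa)$, and change the sign of $\Er$. This preserves (\ref{Ein}) and turns $W_+^2$ into $W_-^2$. It gives the third solution:
\begin{equation}\label{Em}
\Er=\frac{1-w}{1+w},\quad
w=\frac{k\sinh\kappa z-ia\cosh\kappa z}{M\sqrt{\cosh^2\kappa z-\sin^2\kappa p}},\quad
h^{-1}(d\Er,d\Er)=\frac{(1+\Er)^4}{4M^2}.
\end{equation}

Two Ernst potentials with the same $h$ are local isometries from the same surface with metric $2q$ to the hyperbolic half-plane $f<0$. They therefore differ by an Ehlers transformation and possibly by the sign of $\chi$, which is a choice of orientation. Up to a rescaling of $\xi$ and a constant in $\chi$, the Ehlers transforms of (\ref{Ep}) are given by $w\to e^{-i\beta}w$. These are the Kerr--NUT metrics with mass $M\cos\beta$ and NUT parameter $M\sin\beta$. We have proved the following statement.

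\medskip
\emph{Let a smooth vacuum space-time with a Killing field satisfy (S). Then near the given point its ergosphere is axially symmetric. Up to constant rescalings of the metric and of $\xi$, it is locally one of the following:}
\begin{enumerate}
\item \emph{a Kerr--NUT metric, namely an Ehlers transform of the Kerr metric with $a/M=\Omega/\sqrt{\Omega^2+\kappa^2}$;}
\item \emph{an Ehlers transform of the flat metric (\ref{flat});}
\item \emph{for $\kappa>0$ only, an Ehlers transform of the solution (\ref{Em}).}
\end{enumerate}

Now let the space-time also be connected, analytic and asymptotically flat. By the last condition we mean that it has an end where $\xi$ is timelike and, for a suitable constant in $\chi$,
\begin{equation}\label{AF}
h_{\alpha\beta}=\delta_{\alpha\beta}+O(r^{-1}),\qquad
\Er=1-\frac{2M_\infty}{r}+O(r^{-2}),\qquad M_\infty>0 ,
\end{equation}
where the expansion of $\Er$ can be differentiated once.

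In (\ref{E0})--(\ref{Em}) the quantity $h^{-1}(d\Er,d\Er)$ is the fourth power of a nonzero polynomial in $\Er$ of degree at most one. Identities of this type were used by Mars~\cite{Mars}. A M\"obius map preserves the form of the identity and carries the root to its image. So the root lies in the half-plane $f>0$ in the first family and in $f<0$ in the third. In the second family it lies on the imaginary axis or at infinity.

Multiplied by $f$, the identity is a relation between analytic functions on the space-time. It can be continued along a curve into the end (\ref{AF}), where $d\Er\to0$ and $\Er\to1$. Hence the root is $\Er=1$. The field belongs to the first family, and the Ehlers transformation fixes $\Er=1$, so it has the form $w\to e^{-i\beta}w$. Then
\[
h^{-1}(d\Er,d\Er)=e^{-2i\beta}\,\frac{(1-\Er)^4}{4M^2}.
\]
The order $r^{-4}$ gives $M_\infty^2=M^2e^{2i\beta}$. So $M_\infty=M$ and $e^{i\beta}=\pm1$. The lower sign amounts to the change $r\to2M-r$, $\theta\to\pi-\theta$, which preserves $h$ and leads to another part of the same extended Kerr space-time. We arrive at the following result.

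\medskip
\emph{A connected analytic vacuum space-time which is asymptotically flat with positive mass and satisfies (S) is an analytic continuation of an open part of the Kerr space-time with}
\begin{equation}\label{spin}
\frac aM=\frac{\Omega}{\sqrt{\Omega^2+\kappa^2}} .
\end{equation}
\emph{In particular, rotating coordinates without acceleration correspond only to the extremal Kerr metric.}

\section{Conclusion}

The existence of negative and zero energies is common to all ergospheres. The coincidence of trajectories observed in~\cite{GP17} is much more restrictive. For the Kerr metric it extends to all zero energy photons and all $0<a\le M$, if the flat coordinates rotate with the angular velocity of the horizon and accelerate with its surface gravity. Conversely, we have shown that this property near one point of the static limit forces a vacuum field to be axially symmetric and to belong to one of three explicit families. Among analytic asymptotically flat fields of positive mass it characterizes the Kerr metric and fixes its spin by (\ref{spin}).

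The vacuum equations cannot be omitted. The calculation of Section~\ref{sKerr} also applies to a Kerr--Newman black hole of charge $e$, with $k^2=M^2-a^2-e^2$ and with $r_H^2+a^2$ in place of $2Mr_H$.

The correspondence concerns zero energy photons only. We do not assert it for free particles with nonzero mass or energy. Our proof of the converse uses the static limit in an essential way, and we do not know whether an open set inside the ergosphere would be enough.

\end{document}
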